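# WRONSKIANS AND THE GENUS OF CURVES ON GENERAL SURFACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We give one short proof of the three genus bounds of Chiantini and Lopez. They concern curves on a very general surface in $\mathbb P^3$ (Xu's inequality), on a very general surface through a given space curve, and on a very general projectively Cohen–Macaulay surface in $\mathbb P^4$. The proof takes place on a single curve. We differentiate its coordinates with respect to the coefficients of one polynomial and count the zeros of a determinant.

## 1. INTRODUCTION

A curve on a smooth surface may be very singular, so adjunction says little about its geometric genus. Lower bounds for this genus are of interest in complex hyperbolic geometry, because a Kobayashi hyperbolic projective manifold has the following property, introduced by Demailly [D].

**Definition (1.1).** A complex projective variety is *algebraically hyperbolic* if, for some $\epsilon>0$, all its integral curves satisfy $2g(C)-2\ge\epsilon\deg C$. Here $g(C)$ is the geometric genus.

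For a very general surface of degree $d$ in $\mathbb P^3$, that is, one outside a countable union of proper closed subsets of the parameter space, Clemens [Cl] proved that $2g(C)-2\ge(d-5)\deg C$. His method was developed by Ein [E1], [E2] and Voisin [V], and Xu [X] made the inequality strict. Chiantini and Lopez [CL1] reproved Xu's result with focal loci and treated two further classes of surfaces. Later Chen [Ch] studied all three classes by degeneration, and Coskun and Riedl [CR1] sharpened Xu's bound and showed that the very general quintic is algebraically hyperbolic.

The purpose of this note is to prove the three theorems of [CL1] by elementary means. We keep their numbering. The first is Xu's.

**Theorem (1.2).** *Every integral curve $C$ on a very general surface $S\subset\mathbb P^3$ of degree $d\ge5$ satisfies*
$$2g(C)-2>(d-5)\deg C.$$
*Thus $S$ is algebraically hyperbolic if $d\ge 6$.*

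The shortest earlier proofs known to us are those of [CL1] and [CR1]. Both spread the curve out to a family invariant under the linear group and normalize the fibres simultaneously. They then study the normal sheaf, through focal loci in the first case and through vertical tangent sheaves and kernel bundles in the second. The latter framework is the one in current use ([CR2], [LZ], [S]). Our argument needs no family of curves, group action or normal sheaf. It rests on the extension of derivations, on Laurent expansions, and on the fact that a canonical divisor has degree $2g-2$. It also needs no smoothness or transversality, so it applies unchanged to the other two classes.

**Theorem (1.3).** *Let $D\subset\mathbb P^3$ be an integral curve lying on a surface $Y$ of degree $s$. Let $S$ be very general among the surfaces of degree $d\ge s+4$ through $D$. Every integral curve $C\subset S$ not contained in $Y$ satisfies*
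$$2g(C)-2>(d-s-5)\deg C.$$
*Suppose also that the general member of $|\mathcal O_Y(dH-D)|$ is irreducible, and write $Y\cap S=D\cup D'$. Then the inequality holds for all $C\ne D,D'$, and $S$ is algebraically hyperbolic if $d\ge s+6$ and $g(D),g(D')\ge2$.*

In [CL1] the inequality is not strict. We follow the arXiv version of that paper; the printed statement was corrected in [CL2].

For the last result, let $S\subset\mathbb P^4$ be an integral projectively Cohen–Macaulay surface, with minimal resolution
$$0\to\bigoplus_{i=1}^m\mathcal O_{\mathbb P^4}(-d_{2i})\to\bigoplus_{j=1}^{m+1}\mathcal O_{\mathbb P^4}(-d_{1j})\to\mathcal I_S\to0 .$$
List the $d_{2i}$ and the $d_{1j}$ in nonincreasing order. The integers $u_{ij}=d_{2i}-d_{1j}$ are then nonincreasing in $i$ and nondecreasing in $j$.

**Theorem (1.4).** *Let $S$ be very general among the surfaces with such a resolution, and assume $u_{m,m+1}\ge4$. Every integral curve $C\subset S$ satisfies*
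$$2g(C)-2>(u_{m,m+1}-5)\deg C.$$
*Thus $S$ is algebraically hyperbolic if $u_{m,m+1}\ge6$.*

This contains the bound $2g(C)-2\ge(u_{m,m+1}-7)\deg C$ of [CL1], stated there for $u_{m,m+1}\ge6$. In view of [Ch], we claim no priority for the improved bounds. Our contribution is the proof.

Several of its ingredients are borrowed. The comparison of monomials that differ in one factor comes from [X] and [CL1]. The additional common zero that gives strictness comes from [CL1] and [CLR]. For curves in $\mathbb P^3$, the determinant $\beta$ below is the equation of a focal locus, and assertion (b) in Section 3 corresponds to Propositions (2.3) and (2.4) of [CL1]. Curves whose deformations do not fill the ambient variety obey a better bound, as observed in [CLR, §1]; assertion (a) is a direct version of this. Finally, using derivations of the constant field in place of deformations is a classical device ([M], [B]).

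## 2. BASIC FACTS ON DERIVATIONS AND WRONSKIANS

We use the following standard fact [L, Ch. VIII, §5].

**(2.1)** *Let $K_0\subset E\subset\Omega$ be fields of characteristic zero, and let $\{t_i\}$ be a transcendence basis of $E$ over $K_0$. A derivation $K_0\to\Omega$ has exactly one extension to a derivation $E\to\Omega$ with prescribed values at the $t_i$.*

Let $C\subset\mathbb P^n$ be an integral curve of degree $e$ and geometric genus $g$, with function field $K$. On its normalization $\widetilde C$, let $\omega$ be the canonical bundle and $\mathcal O(1)$ the pullback of the hyperplane bundle. Let $x=(x_0,\dots,x_n)\in K^{n+1}$ be homogeneous coordinates of the map $\widetilde C\to\mathbb P^n$. The choice of $x$ trivializes $\mathcal O(1)$ at the generic point. A form $G$ of degree $k$ gives the section of $\mathcal O(k)$ represented by $G(x)$. If this section is nonzero, its divisor $\operatorname{div}G$ has degree $ke$.

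**Definition (2.2).** Let $\delta_1,\dots,\delta_r$ be derivations of $K$ that map $\mathbb C$ into itself; they need not vanish on $\mathbb C$. Their *Wronskian* is
$$W=x\wedge dx\wedge\delta_1x\wedge\dots\wedge\delta_rx .$$
Its components are the maximal minors of the matrix with rows $x,dx,\delta_1x,\dots,\delta_rx$. They are rational differentials on $\widetilde C$.

**Proposition (2.3).** *The components of $W$ are regular sections of $\omega(r+2)$. In particular, if $W\neq0$ and $W$ vanishes on an effective divisor $Z$, then*
$$\deg Z\le 2g-2+(r+2)e.$$

*Proof:* Replacing $x$ by $hx$, with $h\in K^*$, multiplies $W$ by $h^{r+2}$, because the terms containing a derivative of $h$ are multiples of $x$. So the components are rational sections of $\omega(r+2)$.

Fix $p\in\widetilde C$ with local parameter $t$. Scale $x$ so that its entries are regular at $p$ and do not all vanish there. Replacing $\delta_i$ by $\delta_i-\delta_i(t)\,d/dt$ does not change $W$, so we may assume $\delta_it=0$. Embed $K$ in $\mathbb C((t))$. The derivation
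$$\sum a_jt^j\longmapsto\sum\delta_i(a_j)\,t^j$$
agrees with $\delta_i$ on $\mathbb C(t)$. By (2.1) it agrees with $\delta_i$ on the algebraic extension $K$. Hence each $\delta_ix$ is regular at $p$, and so is $W$. ∎

## 3. THE GENUS OF CURVES VIA WRONSKIANS

In each of the three theorems, the curve lies on a threefold and satisfies a further equation $Q+YP=0$, where $P$ is a form independent of all the other data. We differentiate with respect to the coefficients of $P$ alone and obtain a nonzero Wronskian with many zeros. This is done once, in the following proposition.

**Proposition (3.1).** *Let $K_0\subset\mathbb C$ be a subfield, and let $X\subset\mathbb P^n$ be a closed subset of dimension $3$ defined over $K_0$. Let $F=Q+YP$ be a form, where $Q,Y$ are forms over $K_0$ and $P$ is a form of degree $k\ge4$ whose $\binom{n+k}{k}$ coefficients are algebraically independent over $K_0$. Let $C\subset X$ be an integral curve of degree $e$ and geometric genus $g$ on which $F$ vanishes and $Y$ does not vanish identically. Then*
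$$2g-2>(k-5)e.$$

*Proof:* Scale $x$ so that one entry is $1$, and put $x'=dx/dt$ for some nonconstant $t\in K$. Since $C\subset X$, the field $K_0(x_0,\dots,x_n)$ has transcendence degree at most $3$ over $K_0$. By (2.1), the vectors $\theta x$, where $\theta$ runs over the derivations of $K$ vanishing on $K_0$, form a $K$-vector space of dimension at most $3$. Let $T\subset K^{n+1}$ be spanned by this space and $x$. The vectors $x,x'\in T$ are independent, so
$$N=T/\langle x,x'\rangle\quad\text{has dimension at most }2.$$

From now on, all auxiliary forms are taken not to vanish identically on $C$. For each form $G$ of degree $k$, use (2.1) to choose a derivation $\delta_G$ of $\mathbb C$ that vanishes on $K_0$ and sends each coefficient of $P$ to the corresponding coefficient of $G$. Extend it to $K$. Applying $\delta_G$ to the equation $F(x)=0$ gives
$$\nabla F(x)\cdot\delta_Gx+Y(x)G(x)=0 .$$
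The linear function $\lambda(v)=-\nabla F(x)\cdot v/Y(x)$ vanishes on $x$ by Euler's formula and on $x'$ by the chain rule, so it is defined on $N$. Let $w_G\in N$ be the class of $\delta_Gx/G(x)$. The last equation says that
$$\lambda(w_G)=1. \tag{1}$$

Consider the Wronskians
$$\alpha(G)=x\wedge dx\wedge\delta_Gx,\qquad \beta(G,G')=x\wedge dx\wedge\delta_Gx\wedge\delta_{G'}x .$$
They give two estimates.

**(a)** *If $w_G=w_{G'}$ and $G,G'$ have no common zero on $C$, then $ke\le2g-2+3e$.*

Indeed, $\alpha(G)\ne0$ by (1), and the equality $w_G=w_{G'}$ gives $G'\alpha(G)=G\alpha(G')$. Since $\alpha(G')$ is regular, $\alpha(G)$ vanishes on $\operatorname{div}G$. Now apply Proposition (2.3).

**(b)** *If $w_G\ne w_{G'}$ and both $G$ and $G'$ vanish on an effective divisor $Z$ of $\widetilde C$, then $\deg Z\le2g-2+4e$.*

Indeed, $w_G$ and $w_{G'}$ are independent by (1), so $\beta(G,G')\ne0$. For any three forms $G,G',G''$ of degree $k$, the vectors $w_G-w_{G''}$ and $w_{G'}-w_{G''}$ lie in $\ker\lambda\subset N$, which has dimension at most $1$. Their exterior product is therefore zero. Expanding it, wedging with $x\wedge dx$ and clearing denominators, we get
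$$G''\,\beta(G,G')=G'\,\beta(G,G'')-G\,\beta(G',G''). \tag{2}$$
The right side vanishes on $Z$, because the Wronskians are regular. We can choose $G''$ to be nonzero at every point of $Z$, so $\beta(G,G')$ vanishes on $Z$. Again apply Proposition (2.3).

To conclude, take linear forms $L_0,L_1$ with no common zero on $C$, and consider the sequence
$$L_0^k,\quad L_0^{k-1}L_1,\quad\dots,\quad L_1^k .$$
If all its terms have the same $w$, then (a), applied to the first and last, gives $2g-2\ge(k-3)e$, and we are done.

Otherwise two consecutive terms $UL_0$ and $UL_1$ have different $w$. Then (b), with $Z=\operatorname{div}U$, gives $(k-1)e\le 2g-2+4e$. As $k\ge4$, this shows that $C$ is not a line. Pick zeros $p_0,p_1\in\widetilde C$ of $L_0,L_1$ respectively. Since $C$ is not a line, some linear form $L$ vanishes at $p_0$ and $p_1$ but not on all of $C$. The vector $w_{UL}$ differs from $w_{UL_i}$ for at least one $i\in\{0,1\}$. For this pair, (b) with $Z=\operatorname{div}U+p_i$ gives
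$$(k-1)e+1\le2g-2+4e .\qquad∎$$

In the applications we use the fact that the coordinates of a very general point of a complex affine space are algebraically independent over any given countable subfield of $\mathbb C$.

*Proof of Theorem (1.2):* Apply Proposition (3.1) with $K_0=\mathbb Q$, $X=\mathbb P^3$, $Q=0$, $Y=1$, and $P$ the equation of $S$. ∎

**(3.2)** *Remark.* The scroll argument of Coskun and Riedl [CR1] can be run directly on (2), and recovers their bound $2g-2\ge(d-5+1/d)e$. By the proof above we may assume that $w_{UL_0}\ne w_{UL_1}$. Complete $L_0,L_1$ to coordinates $L_0,\dots,L_3$, none identically zero on $C$. The quotients $b_{ij}=\beta(UL_i,UL_j)/U$ are regular sections, not all zero, of a line bundle of degree $\mu=2g-2-(d-5)e$. By (2),
$$L_lb_{ij}+L_ib_{jl}+L_jb_{li}=0,$$
so the $b_{ij}$ are the Plücker coordinates of a line through the variable point of $C$. As $C$ is not a line, these lines sweep out an irreducible surface of degree at most $\mu$ containing $C$. It differs from $S$, which contains no line. Hence $e\le d\mu$ by Bézout's theorem.

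We turn to the surfaces through a given curve.

*Proof of Theorem (1.3):* Write $Y$ also for the equation of the surface $Y$. The products of $Y$ with the monomials of degree $d-s$ are independent elements of $H^0(\mathcal I_D(d))$. Complete them to a basis by forms $Q_1,\dots,Q_r$. The equation of $S$ is then
$$F=\sum c_jQ_j+YP,\qquad \deg P=d-s\ge4 .$$
Let $K_1$ be the countable field generated by the coefficients of $Y,Q_1,\dots,Q_r$. Since $S$ is very general, the $c_j$ and the coefficients of $P$ are algebraically independent over $K_1$. Proposition (3.1), with $K_0=K_1(c_1,\dots,c_r)$ and $X=\mathbb P^3$, gives the inequality for every $C\not\subset Y$.

Under the additional hypothesis, $D$ and $D'$ are the only integral curves in $Y\cap S$. For algebraic hyperbolicity, take $\epsilon$ to be the least of $1$, $(2g(D)-2)/\deg D$ and $(2g(D')-2)/\deg D'$. ∎

It remains to treat the surfaces in $\mathbb P^4$. The first map in the resolution is given by an $m\times(m+1)$ matrix $[A_{ij}]$. The entry $A_{ij}$ is a form of degree $u_{ij}$ if $u_{ij}>0$, and is zero otherwise, by minimality. By the Hilbert–Burch theorem, the ideal of $S$ is minimally generated by the minors $F_j$, of degree $d_{1j}$, obtained by deleting column $j$. A very general $S$ is defined by a very general matrix of this shape. Let $A$ be the square matrix formed by the first $m$ columns, so that $\det A=F_{m+1}$.

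**Claim (3.3).** *For general $A$, there are only finitely many points of $\mathbb P^4$ where $\operatorname{rank}A<m-1$.*

*Proof:* We may assume $m\ge2$. The form $\det A$ has least degree in the prime ideal of $S$, so it is irreducible. If $u_{j+1,j}\le0$ for some $j<m$, then $A_{ab}=0$ for all $a>j\ge b$. In that case $A$ is block triangular and $\det A$ is a product of two forms of positive degree, which is impossible. Hence all $u_{j+1,j}$ are positive. By monotonicity, so are all $u_{jj}$ and $u_{j,j+1}$.

By semicontinuity of fibre dimension, it suffices to exhibit one matrix of the given shape with the required property. In coordinates $z_0,\dots,z_4$, take the tridiagonal matrix with
$$A_{j+1,j}=z_1^{u_{j+1,j}},\qquad A_{j,j+1}=z_2^{u_{j,j+1}},\qquad A_{jj}=(z_3+jz_4)^{u_{jj}} .$$
Where $z_1\ne0$ or $z_2\neq 0$, it has an invertible triangular submatrix of order $m-1$. Where $z_1=z_2=0$ and $(z_3,z_4)\ne(0,0)$, it is diagonal with at most one zero on the diagonal. So its rank is at least $m-1$ away from $(1:0:0:0:0)$. ∎

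*Proof of Theorem (1.4):* We may assume that Claim (3.3) holds for $A$, and that the coefficients of all the entries with $u_{ij}>0$ are algebraically independent over $\mathbb Q$. Let $C\subset S$ be an integral curve. By the claim, some minor $Y$ of $A$ of order $m-1$ does not vanish identically on $C$ (if $m=1$, take $Y=1$). Say $Y$ is obtained by deleting row $i$ and column $j$. Expanding $F_j$ along its last column gives
$$\pm F_j=Q+Y A_{i,m+1},$$
where $Q$ and $Y$ involve only entries other than $A_{i,m+1}$. The same is true of $\det A$. Let $K_0$ be the field generated by the coefficients of these other entries. Proposition (3.1) applies with $X=\{\det A=0\}$, $P=A_{i,m+1}$ and $k=u_{i,m+1}\ge u_{m,m+1}$, and gives the theorem. ∎

**(3.4)** *Remark.* Integrality of $S$ is automatic when $S$ is smooth, and it cannot be dropped even for the weaker bound of [CL1]. Take $m=2$, with degrees $(1,3,u+2)$ in the first row and $(-1,1,u)$ in the second. The general matrix defines a reducible surface containing the plane cubic $A_{11}=A_{22}=A_{12}=0$, however large $u$ is.
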